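\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\converges}{\mathord{\downarrow}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\leT}{\leqslant_{\mathrm{T}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Coarse Computability below a $1$-Generic Set]{Coarse Computability below \\ a $\Delta^0_2$ $1$-Generic Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirschfeldt, Jockusch, McNicholl, and Schupp proved that a set
computable from a $\Delta^0_2$ $1$-generic set is coarsely computable
as soon as its coarse computability bound is $1$. We give a short
direct proof. The coarse description is obtained by running the given
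reduction on a computable approximation to the generic set, using one
stage of the approximation for each dyadic interval. Miller's
effective completeness theorem, on which the original proof depends,
is not needed. A separate short construction recovers their results on
the possible values of the coarse computability bound, including the
characterization of its values on c.e.\ sets.
\end{abstract}

\maketitle

\section{Introduction}

Coarse computability, introduced by Jockusch and Schupp \cite{JS},
allows an algorithm to give wrong answers, provided that they are
rare. To measure rarity, write $A \uhr n$ for $A \cap [0,n)$ and put
$\rho_n(A) = |A \uhr n|/n$ for $n \geq 1$. The \emph{lower} and
\emph{upper densities} of $A \subseteq \omega$ are
\[
\underline{\rho}(A) = \liminf_n \rho_n(A) \qquad \mbox{and} \qquad
\overline{\rho}(A) = \limsup_n \rho_n(A).
\]
When they coincide, their common value is the \emph{density}
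$\rho(A)$. We identify sets with their characteristic functions, and
write $A \triangledown C$ for the complement of the symmetric
difference $A \triangle C$. Thus
$\underline{\rho}(A \triangledown C) = 1 - \overline{\rho}(A \triangle C)$.

\begin{definition}[\cite{JS,HJMS}]
A set $A$ is \emph{coarsely computable at density $r$} if
$\underline{\rho}(A \triangledown C) \geq r$ for some computable $C$.
When this holds with $r = 1$, we call $A$ \emph{coarsely computable}.
The \emph{coarse computability bound} of $A$ is
\[
\gamma(A) = \sup \{ \underline{\rho}(A \triangledown C) : C \mbox{ is computable} \}.
\]
\end{definition}

The supremum need not be attained. Hirschfeldt, Jockusch, McNicholl,
and Schupp \cite{HJMS} found sets with $\gamma(A) = 1$ that are not
coarsely computable in all nonzero c.e.\ degrees and in all degrees
not below $\mathbf{0}'$. They also proved that no such set is
computable from a $\Delta^0_2$ $1$-generic set. Our main purpose is to
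simplify the proof of this last result, which is Theorem \ref{main}
below.

The proof in \cite[Section 5]{HJMS} uses an oracle for $0'$ to search
for initial segments of the generic set that force all possible
outputs of the reduction to be close to one another. These strings
yield a $0'$-computable sequence of indices of computable sets
approaching $A$ at a prescribed rate. That sequence is converted into
a uniformly computable one. Finally, its terms are merged into a
single computable set by a theorem of J.~Miller, whose proof decides
on each dyadic interval which terms can be trusted. The survey
\cite{JS2} singles out Miller's result as a crucial ingredient, and we
know of no other proof in the literature.

In Section \ref{generic} we dispense with the search, the conversion,
and the merging. We define one computable set $C$ at the outset, from
the reduction and an approximation to the generic set. The computable
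sets supplied by the hypothesis $\gamma(A) = 1$ appear only in the
verification, one at a time, so there is no need to find their
indices. The only result quoted is the limit lemma.

Two ingredients come from \cite{HJMS}: working on dyadic intervals, as
in Miller's argument, and using genericity to keep the outputs of the
reduction near a fixed computable set. The way we apply genericity is
that of Shore's lemma, reported by Haught \cite{H} (see also
\cite[Lemma 3.1]{SWY}). This lemma says that if a computable sequence
of strings converges to a $1$-generic set, then every infinite c.e.\
set of stages contains one at which the string is an initial segment
of the limit. We include the short argument for the case we need. What
is new is the observation that these ingredients already give a
computable set agreeing with $A$ with density $1$.

Section \ref{further} is independent of Section \ref{generic}. It
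gives short proofs of the other two results featured in the abstract
of \cite{HJMS}.

For background in computability theory, see \cite{S}. We write
$\sigma \prec G$ when the binary string $\sigma$ is an initial segment
of $G$. A set $G$ is \emph{$1$-generic} if for each c.e.\ set $S$ of
strings there is a $\sigma \prec G$ that either belongs to $S$ or has
no extension in $S$. (Every string counts as an extension of itself.)
Strings $\sigma_0, \sigma_1, \dots$ \emph{converge to $G$} if each
initial segment of $G$ is extended by all but finitely many
$\sigma_s$. By the limit lemma, a computable sequence of this kind
exists whenever $G$ is $\Delta^0_2$. A computation $\Phi^\sigma(x)$ is
allowed at most $|\sigma|$ steps, so it is decidable whether it
converges.

\section{Coarse computability and $1$-genericity}\label{generic}

The idea is to make a computable guess at $A \uhr 2^k$ for each $k$.
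If a computable set $B$ is close to $A$, then we can recognize the
guesses that are far from $B$ and know that they are wrong. Genericity
allows only finitely many such recognizable mistakes.

\begin{theorem}[{\cite[Section 5]{HJMS}}]\label{main}
If $A$ is computable from a $\Delta^0_2$ $1$-generic set $G$ and
$\gamma(A) = 1$, then $A$ is coarsely computable.
\end{theorem}

\begin{proof}
Write $A = \Phi^G$, and let $\sigma_0, \sigma_1, \dots$ be a
computable sequence of strings converging to $G$. For each $k$, let
$\tau_k$ be the first $\sigma_s$ with $s \geq k$ such that
$\Phi^{\sigma_s}(x)\converges$ for all $x < 2^k$. There is one because
$\Phi^G$ is total. The sequence $\tau_0, \tau_1, \dots$ is computable
and also converges to $G$. Put
\[
F_k = \{x < 2^k : \Phi^{\tau_k}(x) = 1\},
\]
and define a computable set $C$ by $C(x) = F_k(x)$, where $k$ is least
with $x < 2^k$. We show that $\rho(A \triangle C) = 0$.

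Fix a rational $\epsilon > 0$. Since $\gamma(A) = 1$, there are a
computable set $B$ and a number $m$ such that
$\rho_{2^k}(A \triangle B) < \epsilon$ for all $k \geq m$. Consider
the c.e.\ set
\[
S = \{\tau_k : k \geq m \enspace \& \enspace
\rho_{2^k}(F_k \triangle B) \geq \epsilon\}.
\]
If $\tau_k \prec G$ then $F_k = A \uhr 2^k$, so $S$ contains no
initial segment of $G$. By genericity, some $\sigma \prec G$ has no
extension in $S$. For all sufficiently large $k$, the string $\tau_k$
extends $\sigma$, so $\rho_{2^k}(F_k \triangle B) < \epsilon$, and the
triangle inequality gives
\begin{equation}\label{close}
|(A \triangle F_k) \uhr 2^k| < 2\epsilon \cdot 2^k.
\end{equation}

Now let $n \geq 1$, and choose $k$ with $n \leq 2^k < 2n$. Each
element of $(A \triangle C) \uhr n$ lies in
$(A \triangle F_j) \uhr 2^j$ for some $j \leq k$. Hence
\[
|(A \triangle C) \uhr n| \leq \sum_{j \leq k} |(A \triangle F_j) \uhr 2^j|
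\leq c + 2\epsilon \cdot 2^{k+1} \leq c + 8 \epsilon n,
\]
where the constant $c$, which does not depend on $n$, accounts for the
finitely many exceptions to (\ref{close}). Thus
$\overline{\rho}(A \triangle C) \leq 8\epsilon$. As $C$ does not
depend on $\epsilon$, we conclude that $\rho(A \triangle C) = 0$.
\end{proof}

The definition of $C$ makes no reference to $\gamma(A)$, and the same
set gives a quantitative result for every value of this bound.

\begin{corollary}[to proof]
Let $G$ be $1$-generic and $\Delta^0_2$, and let $A = \Phi^G$. From
indices for $\Phi$ and for a computable sequence converging to $G$,
one can compute an index for a computable set $C$ such that
$\overline{\rho}(A \triangle C) \leq 8(1 - \gamma(A))$.
\end{corollary}

\begin{proof}
The construction of $C$ is uniform, and $B$ and $m$ exist for every
rational $\epsilon > 1 - \gamma(A)$.
\end{proof}

\section{Further results}\label{further}

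We now ask which reals occur as $\gamma(A)$, and whether the supremum
is attained. Following \cite{HJMS}, call $A$ \emph{extremal} if it is
coarsely computable at density $\gamma(A)$. As in
\cite[Theorem 3.4]{HJMS}, we diagonalize against each computable set
on a piece of $\omega$ on which $A$ is itself computable. Taking these
pieces to be unions of the factorial intervals of \cite{JS} lets a
single construction handle all cases, including the c.e.\ case.

Let $I_0 = \{0\}$ and $I_n = [n!, (n+1)!)$ for $n \geq 1$, and put
$P_k = \bigcup_m I_{\langle k,m \rangle}$, where
$\langle \cdot,\cdot \rangle$ is a computable pairing bijection. The
$P_k$ are uniformly computable and partition $\omega$. If
$n = \langle k,m \rangle \geq 1$ then
$\rho_{(n+1)!}(\overline{P_k}) \leq 1/(n+1)$, so
$\underline{\rho}(\overline{P_k}) = 0$.

We also use a nested family of sets from \cite[Section 2]{HJS}. Cut
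$\omega$ into consecutive blocks of lengths $1, 2, 3, \dots$, and for
$r \in [0,1]$ let $E_r$ consist of the first $\lfloor ri \rfloor$
elements of the $i$th block, for each $i$. Then $E_0 = \emptyset$, we
have $E_q \subseteq E_r$ for $q \leq r$, and the $E_q$ with $q$
rational are uniformly computable. If $n$ is in the $i$th block, then
$n \geq i(i-1)/2$ and $|E_r \uhr n|$ is within $2i$ of $rn$. Hence
$\rho(E_r) = r$.

Finally, let $\phi_0, \phi_1, \dots$ be an effective list of the
$\{0,1\}$-valued partial computable functions, and let
\[
Z_k = \{x : \phi_k(y)\converges \mbox{ for all } y \leq x
\enspace \& \enspace \phi_k(x) = 0\}.
\]
The $Z_k$ are uniformly c.e. Each of them is computable, since $Z_k$
is finite unless $\phi_k$ is total.

\begin{lemma}\label{pieces}
Let $r_0 \leq r_1 \leq \cdots$ be reals in $[0,1]$. For each $k$, let
$X_k$ be the union of $E_{r_k}$ and a finite set, and put
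\[
A = \bigcup_k \bigl(P_k \cap (X_k \cup Z_k)\bigr).
\]
\begin{itemize}
\item[(i)] If $\phi_k$ is total, then
$\underline{\rho}(A \triangledown \phi_k) \leq r_k$.
\item[(ii)] If all the $r_k$ are rational, then
$\gamma(A) = \sup_k r_k$. If in addition no $r_k$ equals this
supremum, then $A$ is not extremal.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $x \in P_k \setminus X_k$, we have $x \in A$ if and only if
$\phi_k(x) = 0$. Thus
$A \triangledown \phi_k \subseteq \overline{P_k} \cup X_k$, and so
$\underline{\rho}(A \triangledown \phi_k) \leq
\underline{\rho}(\overline{P_k}) + \rho(X_k) = r_k$.

(ii) Each $A \cap P_k$ is now computable. Hence, for each $j$, so is
the set that agrees with $A$ on $P_0 \cup \dots \cup P_{j-1}$ and
contains all other numbers. This set agrees with $A$ throughout
$E_{r_j}$, because $E_{r_j} \subseteq X_k$ for $k \geq j$. Therefore
$\gamma(A) \geq r_j$ for all $j$. The remaining assertions follow from
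(i).
\end{proof}

\begin{theorem}[{\cite[Theorems 3.1 and 3.4]{HJMS}}]
For each $r \in [0,1]$ there is an extremal set $A$ with
$\gamma(A) = r$. If $r > 0$, there is also a non-extremal one.
\end{theorem}

\begin{proof}
For the first statement, take $r_k = r$ and $X_k = E_r$ in Lemma
\ref{pieces}. Then $A \triangledown \omega = A \supseteq E_r$, so $A$
is coarsely computable at density $r$, and $\gamma(A) \leq r$ by part
(i). For the second, take nonnegative rationals $r_k$ strictly
increasing to $r$, let $X_k = E_{r_k}$, and apply part (ii).
\end{proof}

A real $r$ is \emph{left-$\Sigma^0_3$} when the set of rationals below
it is $\Sigma^0_3$. The equivalence in the next theorem is proved in
\cite[Section 6]{HJMS}, by modifying an earlier construction of c.e.\
sets with given lower density. The lemma gives it directly, together
with the additional final sentence.

\begin{theorem}
A real $r \in [0,1]$ equals $\gamma(A)$ for some c.e.\ set $A$ if and
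only if $r$ is left-$\Sigma^0_3$. If $r > 0$, the c.e.\ set can be
chosen to be non-extremal.
\end{theorem}

\begin{proof}
Let $A$ have a computable enumeration $\{A_t\}$. A rational $q$ is
less than $\gamma(A)$ exactly when there are a rational $p > q$ and
numbers $k, m$ such that, for all $n > m$, the function $\phi_k$ is
defined below $n$ and $\rho_n(A \triangledown \phi_k) \geq p$. The
condition on $n$ is equivalent to
\[
(\forall s)(\exists t \geq s)\,
[\phi_{k,t} \mbox{ is defined below } n \enspace \& \enspace
\rho_n(A_t \triangledown \phi_{k,t}) \geq p],
\]
since the truth value of the decidable statement in brackets is
eventually constant in $t$. So $\gamma(A)$ is left-$\Sigma^0_3$.

Conversely, let $r$ be left-$\Sigma^0_3$, and let
$L = \mathbb{Q} \cap [0,r)$. The set of indices of infinite c.e.\ sets
is $\Pi^0_2$-complete, so there are uniformly c.e.\ sets $V_{q,i}$,
for $q \in \mathbb{Q} \cap [0,1]$ and $i \in \omega$, such that
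$q \in L$ if and only if some $V_{q,i}$ is infinite. Listing the pairs
$(q,i)$, we obtain a computable sequence of rationals $q_j \in [0,1]$
and uniformly c.e.\ sets $V_j$ with
$L = \{q_j : V_j \mbox{ is infinite}\}$. Define
\begin{align*}
r_k &= \max \bigl(\{0\} \cup \{q_j : j \leq k \enspace \& \enspace
V_j \mbox{ is infinite}\}\bigr), \\
X_k &= \bigcup_{j \leq k} \{x \in E_{q_j} : |V_j| > x\}.
\end{align*}
The $r_k$ are rational and nondecreasing with supremum $r$, and they
are all less than $r$ if $r > 0$. The $j$th term in the definition of
$X_k$ is $E_{q_j}$ when $V_j$ is infinite, and is finite otherwise.
Hence $X_k$ is the union of $E_{r_k}$ and a finite set. The $X_k$ are
uniformly c.e., so the set $A$ of Lemma \ref{pieces} is c.e., and part
(ii) of that lemma shows that it has the required properties.
\end{proof}

\end{document}
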